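\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{quest}[subsubsection]{Question}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{[\![#1]\!]}
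\newcommand{\ls}[1]{(\!(#1)\!)}

\begin{document}

\title[Homomorphisms of ind-groups]{Homomorphisms of ind-groups and their differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a homomorphism of ind-groups with injective differential is finite on every closed
algebraic subset. Consequently, over an uncountable algebraically closed field, a bijective homomorphism
with injective differential is an isomorphism. This answers a question of Furter and Kraft.
Over every countable algebraically closed field we construct a counterexample, in which both
ind-groups are affine and connected.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{When is a bijective homomorphism an isomorphism?}

For algebraic groups the answer is classical: exactly when its differential is injective, which is
automatic in characteristic zero. This paper gives the answer for ind-groups.

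\sssec{}

An ind-group is a group that is an increasing union of algebraic varieties, each closed in the next, and whose
operations are algebraic. The notion is due to Shafarevich \cite{Sh1,Sh2}. Examples are the automorphism groups
of affine varieties, groups such as $\SL_2(k[x])$, and Kac--Moody groups. The standard references are
\cite[Chap.~IV]{Ku} and \cite{FK}.

\medskip

The link between an ind-group and its Lie algebra is known to break in two places, even in characteristic zero.

\medskip

First, a bijective homomorphism need not be an isomorphism. The natural map
$$\Aut(k\langle x,y\rangle)\to \Aut(k[x,y])$$
is bijective, but its differential has a kernel; see \cite[Sect.~11]{BW} and \cite{FK}.

\medskip

Second, a homomorphism of connected ind-groups that is bijective on Lie algebras need not be surjective.
Furter and Kraft \cite{FK}, using the work of Shestakov and Umirbaev \cite{SU}, found a connected
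ind-group with a proper closed subgroup that has the same Lie algebra. This refutes
Theorems 1 and 2 of \cite{Sh2}.

\medskip

These examples leave open the following question, which comes from \cite{FK}.

\begin{quest} \label{q:main}
Let $\phi:G\to H$ be a homomorphism of ind-groups such that both $\phi$ and
$d\phi_e:\Lie(G)\to \Lie(H)$ are bijective. Is $\phi$ an isomorphism?
\end{quest}

\sssec{}

The closest earlier result is also due to Furter and Kraft. In characteristic zero, a bijective homomorphism
$G\to H$ is an isomorphism if $G$ is connected and $H$ is \emph{strongly smooth}, that is, if
$H$ can be exhausted near $e$ by smooth varieties. This hypothesis is restrictive: it
fails for polynomial loop groups \cite{FGT}.

\medskip

Without it one meets the following difficulty. Over an uncountable field, the inverse of $\phi$
is a rational map on each irreducible subvariety of $H$, and one has to show that this map has no poles.
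Tangent spaces alone do not exclude them. Indeed, a bijective morphism of ind-varieties can be bijective
on all tangent spaces without being an isomorphism (Remark~\ref{r:no group}).

\ssec{The results}

The ground field $k$ is algebraically closed, of any characteristic. Ind-groups are not
assumed to be affine or connected.

\sssec{A finiteness theorem}

Our main result, Theorem~\ref{t:finite}, says that if $d\phi_e$ is injective, then the restriction of $\phi$
to any closed algebraic subset of $G$ is a \emph{finite} morphism. If $\phi$ is injective as well, these restrictions
are closed immersions.

\sssec{Uncountable fields}

We deduce that Question~\ref{q:main} has a positive answer when $k$ is uncountable, in particular
when $k=\BC$. It is enough to assume that $d\phi_e$ is injective (Theorem~\ref{t:iso}).

\medskip

Other consequences are a closed graph theorem, a version for homomorphisms with finite-dimensional kernel,
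and the fact that the image of a homomorphism with injective differential is weakly closed.

\sssec{Countable fields}

When $k$ is countable, for instance when $k=\overline{\mathbb{Q}}$, the answer to Question~\ref{q:main}
is negative, even for connected affine ind-groups (Theorem~\ref{t:countable}). Thus the answer is positive
\emph{if and only if} $k$ is uncountable.

\medskip

The target of the counterexample is the group
$$\Gamma=\ker\big(\SL_2(k[x])\to \SL_2(k)\big).$$
To each finite set $S\subset \BP^1(k)$ with at least three elements we attach a proper connected subgroup
$\Gamma_S\subset\Gamma$. We prove that it is closed and has the same Lie algebra as $\Gamma$
(Theorem~\ref{t:closed}). The source of the counterexample is the union of these subgroups.

\medskip

The pairs $\Gamma_S\subset \Gamma$ are themselves elementary counterexamples to \cite[Theorem~1]{Sh2}. They do not
depend on \cite{SU}.

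\ssec{The methods}

\sssec{}

Let $g(t)$ be a meromorphic arc in $G$ whose image in $H$ is regular at $t=0$. We study the quotient
$$g(t)^{-1}g(t+\eps).$$
Modulo any power of $\eps$ it lies in the formal neighborhood of $e$, on which $\phi$ is an embedding. Hence it has no pole
in $t$. It also lies in a single algebraic subset of $G$, independent of the power of $\eps$. So it is an honest point of $G$
over $k\ps{t,\eps}$, and it transports the regularity of $g$ from $t+\eps$ back to $t$.

\medskip

The device of examining $g(x)^{-1}g(y)$ near the diagonal goes back to Weil's extension theorem for
rational maps into algebraic groups; see \cite[Sect.~4.4]{BLR}.

\sssec{}

The construction of $\Gamma_S$ rests on Nagao's description of $\SL_2(k[x])$ as an amalgam \cite{Na}.
To prove that $\Gamma_S$ is closed, we follow rescaled limits of vectors by induction on the length of a word.
This is a linear analog of the way limits of variables of $k[x,y]$ are treated by Furter \cite{Fu}; see also \cite{FK}.

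\ssec{Terminology and notation}

\sssec{Ind-varieties}

A \emph{variety} is a reduced separated scheme of finite type over $k$. It may be reducible.
An \emph{ind-variety} $V$ is the union of a sequence $V_1\subset V_2\subset\cdots$ of closed immersions of varieties.

\medskip

A subset of $V$ is \emph{closed} if it meets each $V_i$ in a closed subset. A \emph{closed algebraic subset} of $V$ is a closed
subset of some $V_i$, with its reduced structure. A \emph{morphism} $V\to W$ is a map that restricts on each $V_i$ to a morphism
of varieties $V_i\to W_j$, for some $j$. The words ``injective'', ``surjective'' and ``bijective'' refer to $k$-points.

\medskip

The tangent space $T_vV$ is the union of the spaces $T_vV_i$. For a commutative $k$-algebra $A$ we put
$$V(A):=\bigcup_i V_i(A).$$
Thus, by definition, an $A$-point of $V$ lies in one of the $V_i$.

\sssec{Ind-groups}

An \emph{ind-group} is an ind-variety $G$ with a group structure for which multiplication and inversion are
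morphisms. Products of varieties are reduced, so the group axioms hold as identities between morphisms of
schemes. Hence $G(A)$ is a group, functorially in $A$.

\medskip

Homomorphisms of ind-groups are understood to be morphisms. We write $\Lie(G):=T_eG$. Only its vector space
structure will be used.

\sssec{Arcs}

Throughout, $O:=k\ps{t}$ and $F:=k\ls{t}$.

\section{Points of ind-varieties}

This section collects the standard facts on which the proofs rely.

\ssec{Points over subrings}

\begin{lem} \label{l:subring}
Let $V$ be an ind-variety, and let $A\subset B$ be $k$-algebras.

\smallskip

\noindent{\em(a)} The map $V(A)\to V(B)$ is injective.

\smallskip

\noindent{\em(b)} For a closed algebraic subset $X\subset V$ we have $V(A)\cap X(B)=X(A)$.
\end{lem}

\begin{proof}
The locus where two $A$-points of $V_i$ agree is a closed subscheme of $\Spec(A)$, because $V_i$ is separated. So is
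the locus where an $A$-point of $V_i$ lies in $X$. If $\Spec(B)$ maps into a closed subscheme of $\Spec(A)$, then the ideal of
this subscheme vanishes in $B$, and is therefore zero.
\end{proof}

\ssec{Limits along arcs}

\begin{lem} \label{l:curve}
Let $f:W\to Z$ be a morphism of varieties, and let $z\in Z(k)$ lie in the closure of $f(W)$. Then there is a point $w\in W(F)$
such that $f(w)$ belongs to $Z(O)$ and reduces to $z$ modulo $t$.
\end{lem}

\begin{proof}
If $z\in f(W)$, a constant arc will do. Otherwise, since $f(W)$ is constructible, there is an irreducible curve
$C\subset Z$ through $z$ whose generic point lies in $f(W)$. That generic point lifts to a point of $W$ over a finite extension $L$ of $k(C)$.
Take the normalization of $C$ in $L$, and complete it at a point above $z$.
\end{proof}

\begin{lem} \label{l:valuative}
Let $f:X\to Z$ be a quasi-finite morphism of varieties. Suppose that every $g\in X(F)$ with $f(g)\in Z(O)$
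belongs to $X(O)$. Then $f$ is finite.
\end{lem}

\begin{proof}
By Zariski's Main Theorem, $X$ is a dense open subset of a variety $\overline X$ that is finite over $Z$. Let $z\in \overline X(k)$.
By Lemma~\ref{l:curve}, $z$ is the reduction of some $g\in X(F)\cap \overline X(O)$. We have $f(g)\in Z(O)$, so $g\in X(O)$.
As $\overline X$ is separated, this gives $z\in X$. Hence $X=\overline X$.
\end{proof}

\ssec{Uncountable fields}

\sssec{} \label{sss:Baire}

If $k$ is uncountable, the $k$-points of an irreducible variety cannot be covered by countably many proper closed subsets.
It follows that if a variety is covered by an increasing sequence of closed subsets, then it equals one of them.
This is the only way in which uncountability will be used.

\section{Homomorphisms with injective differential}

In this section we prove the finiteness theorem and answer Question~\ref{q:main} over uncountable fields.

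\ssec{The finiteness theorem}

\sssec{}

Let $\phi:G\to H$ be a homomorphism of ind-groups. Let $X\subset G$ be a closed algebraic subset, and choose $j$
with $\phi(X)\subset H_j$.

\begin{thm} \label{t:finite}
Assume that $d\phi_e:\Lie(G)\to \Lie(H)$ is injective.

\smallskip

\noindent{\em(a)} The morphism $X\to H_j$ is finite and unramified. In particular, $\phi(X)$ is closed.

\smallskip

\noindent{\em(b)} If $\phi$ is also injective, then $X\to H_j$ is a closed immersion.
\end{thm}

\sssec{}

The substance of the theorem lies in the next statement, which is proved in Sect.~\ref{ss:key}.

\begin{prop} \label{p:key}
Assume that $d\phi_e$ is injective. If $g\in G(F)$ satisfies $\phi(g)\in H(O)$, then $g\in G(O)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Left translations are automorphisms of the ind-varieties $G$ and $H$, and $\phi$ intertwines them. Hence
$d\phi_x$ is injective for every $x\in G(k)$. So $X\to H_j$ is injective on all tangent spaces. This means that it is unramified,
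and in particular quasi-finite.

\medskip

Let $g\in X(F)$ be such that $\phi(g)\in H_j(O)$. Proposition~\ref{p:key} gives $g\in G(O)$, and then
Lemma~\ref{l:subring}(b) gives $g\in X(O)$. Part (a) now follows from Lemma~\ref{l:valuative}.

\medskip

Part (b) holds because a finite morphism of varieties that is injective on $k$-points and on tangent spaces is
a closed immersion.
\end{proof}

\ssec{Proof of Proposition~\ref{p:key}} \label{ss:key}

\sssec{Step 0: the rings involved}

Let $\eps$ be a new variable, and put
$$P:=k\ps{t,\eps}=O\ps{\eps}\subset F\ps{\eps}.$$
Let $D$ be the localization of $P$ at the prime ideal $(t)$. It is a discrete valuation ring with uniformizer $t$.
All these rings are subrings of the field $F\ls{\eps}$. By Lemma~\ref{l:subring}(a), we may regard the points of $G$ over
any of them as elements of the single group $G(F\ls{\eps})$, and likewise for $H$.

\medskip

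A non-zero element of $F$ is a power of $t$ times a unit of $O$. Therefore
\begin{equation} \label{e:intersection}
F\cap D=O.
\end{equation}

The element $t+\eps$ is invertible both in $F\ps{\eps}$ and in $D$. So the substitution $f(t)\mapsto f(t+\eps)$
defines a homomorphism of $k$-algebras $\sigma:F\to F\ps{\eps}$ with the following properties:
\begin{equation} \label{e:sigma}
\sigma\equiv \operatorname{id} \bmod \eps,\qquad \sigma(O)\subset P,\qquad \sigma(F)\subset D.
\end{equation}

Put $h:=\phi(g)\in H(O)$, and
$$c:=g^{-1}\cdot\sigma(g)\in G(F\ps{\eps}).$$
By \eqref{e:sigma}, the point $c$ reduces to $e$ modulo $\eps$, and
$$\phi(c)=h^{-1}\cdot\sigma(h)\in H(P).$$

\sssec{Step 1: the point $c$ belongs to $G(P)$}

Choose closed algebraic subsets $Y\subset G$ and $Z\subset H$ such that $c\in Y(F\ps{\eps})$ and $\phi(Y)\subset Z$.
The ring $F\ps{\eps}$ is local, and $c$ sends its closed point to $e$. Hence $c$ is given by a homomorphism
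$$c^*:\CO_{Y,e}\to F\ps{\eps}$$
that maps the maximal ideal $\fm$ of $\CO_{Y,e}$ into $\eps F\ps{\eps}$.

\medskip

By Lemma~\ref{l:subring}(b), we have $\phi(c)\in Z(P)$. The morphism $\phi(c):\Spec(P)\to Z$ sends the prime $(\eps)$ to the
closed point $e$. So it also sends the closed point of $\Spec(P)$ to $e$, and it is given by a homomorphism $\CO_{Z,e}\to P$.
In other words,
\begin{equation} \label{e:from Z}
c^*\big(\phi^*(\CO_{Z,e})\big)\subset P.
\end{equation}

The map $T_eY\to T_eZ$ is injective by assumption, so $\phi^*$ is surjective on cotangent spaces at $e$. It follows that
$$\CO_{Y,e}=\phi^*(\CO_{Z,e})+\fm^n \qquad\text{for all } n\geq 1.$$
Together with \eqref{e:from Z}, this gives
$$c^*(\CO_{Y,e})\subset \bigcap_{n\geq 1}\big(P+\eps^nF\ps{\eps}\big)=P.$$
The last equality holds because $P$ consists of the series in $\eps$ all of whose coefficients lie in $O$.
Thus $c\in Y(P)$.

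\sssec{Step 2: the point $g$ belongs to $G(D)$}

By Step 1 we have $c\in G(P)\subset G(D)$. By \eqref{e:sigma} we have $\sigma(g)\in G(D)$. Since $G(D)$ is a group,
$$g=\sigma(g)\cdot c^{-1}\in G(D).$$

\sssec{Step 3: conclusion}

Choose $i$ such that $g$ lies both in $G_i(F)$ and in $G_i(D)$. Let $U\subset G_i$ be an affine open subset containing
the image of the closed point of $\Spec(D)$. Since $D$ is local, all of $\Spec(D)$ maps into $U$.
So does $\Spec(F)$, whose image is that of the generic point of $\Spec(D)$.

\medskip

Hence $g$ is given by a homomorphism $\CO(U)\to F\ls{\eps}$ with values in both $F$ and $D$.
By \eqref{e:intersection}, it has values in $O$. \qed

\ssec{Bijective homomorphisms}

In this subsection $k$ is uncountable.

\begin{thm} \label{t:iso}
Let $\phi:G\to H$ be a bijective homomorphism of ind-groups with injective differential. Then $\phi$ is an
isomorphism.
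\end{thm}

\begin{proof}
By Theorem~\ref{t:finite}(b), $\phi$ maps each $G_i$ isomorphically onto a closed algebraic subset $\phi(G_i)$ of $H$.
Fix $j$. The closed subsets $H_j\cap \phi(G_i)$ increase with $i$ and cover $H_j$. By Sect.~\ref{sss:Baire}, we have
$H_j\subset \phi(G_i)$ for some $i$. The restriction of $\phi^{-1}$ to $H_j$ is then the morphism
$H_j\hookrightarrow \phi(G_i)\simeq G_i$.
\end{proof}

\sssec{}

The theorem can be restated as a closed graph theorem.

\begin{cor}
Let $G$ and $H$ be ind-groups, and let $\psi:G(k)\to H(k)$ be a homomorphism of abstract groups whose graph
$\Lambda\subset G\times H$ is closed. Then $\psi$ is a morphism if and only if
$$\Lie(\Lambda)\cap\big(0\oplus \Lie(H)\big)=0.$$
\end{cor}

\begin{proof}
The projection $\Lambda\to G$ is a bijective homomorphism of ind-groups, and the displayed space is the kernel of its differential.
The map $\psi$ is a morphism exactly when this projection is an isomorphism.
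\end{proof}

\sssec{}

Following \cite{FK}, a subset $M$ of an ind-variety $V$ is called \emph{weakly closed} if, whenever $M$ contains a locally
closed subset of some $V_i$, it also contains the closure of that subset.

\begin{cor} \label{c:weak}
The image of a homomorphism $\phi:G\to H$ with injective differential is weakly closed.
\end{cor}

\begin{proof}
The sets $\phi(G_i)$ are closed by Theorem~\ref{t:finite}(a). By Sect.~\ref{sss:Baire}, a locally closed subset of $H_j$ that lies
in their union lies in one of them.
\end{proof}

For example, the group of tame automorphisms of $\BA^3_\BC$ is not weakly closed in $\Aut(\BA^3_\BC)$; see \cite{EP} and \cite{FK}.
So it is not the image of any homomorphism of ind-groups with injective differential.

\ssec{Finite-dimensional kernels}

Here $k$ is arbitrary again.

\begin{cor}
Let $\phi:G\to H$ be a homomorphism of ind-groups whose kernel $K$ is a closed algebraic subset of $G$, and assume that
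$\Lie(K)=\ker(d\phi_e)$. Then for every closed algebraic subset $X\subset G$ with $XK=X$, the set $\phi(X)$ is closed and
$X\to \phi(X)$ is a $K$-torsor.
\end{cor}

\begin{proof}
The kernel $K$ is a smooth algebraic group. We may assume that $K\subset G_1$. Replacing $G_i$ by the closure of $G_iK$,
we may also assume that $G_iK=G_i$ for all $i$.

\medskip

The map $G_i\times K\to G_i\times G_i$, $(x,a)\mapsto (x,xa)$, is an isomorphism onto the scheme-theoretic preimage of $K$ under
$(x,y)\mapsto x^{-1}y$. So it is a closed immersion. By Artin's theorem on quotients by flat equivalence
relations \cite[Sect.~6]{Ar}, $Q_i:=G_i/K$ is a separated algebraic space of finite type, and $G_i\to Q_i$ is a $K$-torsor.
In particular, $Q_i$ is reduced.

\medskip

The morphism from $Q_i$ to a suitable $H_j$ induced by $\phi$ is injective, hence quasi-finite. An algebraic space that is separated
and quasi-finite over a scheme is a scheme \cite[Chap.~II, Sect.~6]{Kn}. So $Q_i$ is a variety.

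\medskip

By descent, the maps $Q_i\to Q_{i+1}$ are closed immersions. Since $K$ is normal, the group operations of $G$ descend to
$Q:=\bigcup_i Q_i$. Since $G_i\to Q_i$ is smooth, $\Lie(Q)=\Lie(G)/\Lie(K)$. Thus $Q\to H$ is an injective homomorphism of ind-groups with
injective differential. It remains to apply Theorem~\ref{t:finite}(b) to $X/K\subset Q$.
\end{proof}

\section{A counterexample over countable fields}

We now show that the uncountability of $k$ cannot be dropped from Theorem~\ref{t:iso}. Until
Sect.~\ref{ss:countable}, the field $k$ is arbitrary.

\ssec{A congruence subgroup and its free factors}

\sssec{}

Let $\Gamma\subset \SL_2(k[x])$ be the group of matrices that equal $1$ at $x=0$. The elements of degree at most $d$
form an affine variety $\Gamma^{\leq d}$, and these varieties make $\Gamma$ an ind-group.

\medskip

For each line $\ell\subset k^2$, fix a non-zero vector $v_\ell\in \ell$ and a $2\times 2$ matrix $N_\ell$ whose image and kernel
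both equal $\ell$. Put
$$U_\ell:=\{1+pN_\ell \mid p\in xk[x]\}\subset \Gamma.$$
This is the stabilizer in $\Gamma$ of the vector $v_\ell\in k[x]^2$. For a subset $S\subset \BP^1(k)$,
let $\Gamma_S\subset \Gamma$ be the subgroup generated by the $U_\ell$ with $\ell\in S$.

\sssec{}

The following is a form of Nagao's theorem \cite{Na}. We include the short proof.

\begin{lem} \label{l:Nagao}
The group $\Gamma$ is the free product of the subgroups $U_\ell$, $\ell\in \BP^1(k)$. The degree of a reduced word
$$(1+p_1N_{\ell_1})\cdots(1+p_mN_{\ell_m}),\qquad 0\neq p_i\in xk[x],\quad \ell_i\neq \ell_{i+1},$$
is $\deg(p_1)+\cdots+\deg(p_m)$.
\end{lem}

\begin{proof}
The kernel of $N_{\ell_i}$ differs from the image of $N_{\ell_{i+1}}$, so $N_{\ell_1}\cdots N_{\ell_m}\neq 0$.
This gives the formula for the degree. In particular, a non-empty reduced word is not $1$.

\medskip

By the Euclidean algorithm, $\SL_2(k[x])$ is generated by $\SL_2(k)$ and the subgroups $U_\ell$. These subgroups are permuted by
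$\SL_2(k)$ under conjugation. Hence $\SL_2(k[x])=\Gamma_{\BP^1(k)}\cdot \SL_2(k)$. Setting $x=0$, we find that
$\Gamma=\Gamma_{\BP^1(k)}$.
\end{proof}

\sssec{}

The main step towards the counterexample is the following theorem.

\begin{thm} \label{t:closed}
Let $S\subset \BP^1(k)$ be a finite set with at least three elements. Then:

\smallskip

\noindent{\em(a)} $\Gamma_S$ is closed in $\Gamma$.

\smallskip

\noindent{\em(b)} $\Gamma_S$ is connected, $\Gamma_S\neq \Gamma$, and $\Lie(\Gamma_S)=\Lie(\Gamma)$.
\end{thm}

\begin{proof}[Proof of {\em(b)}, assuming {\em(a)}]
Multiplying all the $p_i$ in a word by a common scalar joins the word to $1$ by a morphism $\BA^1\to\Gamma_S$. So $\Gamma_S$ is connected.
By Lemma~\ref{l:Nagao}, it meets $U_\ell$ trivially for $\ell\notin S$.

\medskip

We have $\Lie(\Gamma)\subset xk[x]\otimes \fsl_2$, while $\Lie(\Gamma_S)$ contains $xk[x]\otimes N_\ell$ for every $\ell\in S$. So it is enough to
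see that the matrices $N_\ell$ of three distinct lines span $\fsl_2$. Up to conjugation and scaling, these matrices are
$$\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad \begin{pmatrix}1&-1\\1&-1\end{pmatrix},$$
and they form a basis.
\end{proof}

\begin{rem}
If two such sets $S$ and $S'$ are disjoint, then $\Gamma_S\cap \Gamma_{S'}=\{1\}$ by Lemma~\ref{l:Nagao}. So two closed connected subgroups
can both have the full Lie algebra and still meet trivially.
\end{rem}

\begin{rem} \label{r:no group}
The morphism of ind-varieties $\Gamma_S\sqcup(\Gamma\smallsetminus \Gamma_S)\to \Gamma$ is bijective, and it is bijective on all tangent spaces.
It is not an isomorphism, since $\Gamma$ is connected. Thus the group structure is essential in Theorem~\ref{t:iso}.
\end{rem}

\ssec{Proof of Theorem~\ref{t:closed}(a)}

We work with vectors in place of matrices. Consider the $\Gamma_S$-stable set
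$$\CC:=\{p\cdot \gamma v_\ell\mid p\in k[x],\ \gamma\in \Gamma_S,\ \ell\in S\}\subset k[x]^2.$$
For a vector $v$ with polynomial entries, $v(0)$ denotes its value at $x=0$. The action of $\Gamma$ changes neither $v(0)$ nor the
determinant $\det(v,w)$ of a pair of vectors.

\sssec{Step 1: recognizing elements of $\Gamma_S$}

We claim:

\begin{lem} \label{l:recognize}
Let $g\in \Gamma$ and $\ell\in S$. If $gv_\ell\in \CC$, then $g\in \Gamma_S$.
\end{lem}

\begin{proof}
Write $gv_\ell=p\cdot\gamma v_{\ell'}$ with $\gamma\in\Gamma_S$. The entries of $gv_\ell$ generate the unit ideal of $k[x]$, so $p\in k^\times$.
Setting $x=0$ gives $v_\ell=pv_{\ell'}$. Hence $\ell'=\ell$ and $p=1$. Therefore $\gamma^{-1}g$ fixes $v_\ell$, and so lies in $U_\ell$.
\end{proof}

\sssec{Step 2: passing from a vector to its neighbor}

Next, we have:

\begin{lem} \label{l:neighbor}
Let $w\in \CC$ be non-zero. Let $v\in k[x]^2$ be such that $\det(v,w)\in k$ and $v(0)$ lies on one of the lines of $S$. Then $v\in \CC$.
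\end{lem}

\begin{proof}
Acting by an element of $\Gamma_S$, we may assume that $w=pv_\ell$ with $\ell\in S$ and $p\neq 0$.
If $\det(v,w)=0$, then $v\in k[x]\cdot v_\ell\subset \CC$.

\medskip

Otherwise $p\cdot\det(v,v_\ell)\in k^\times$, so $\det(v,v_\ell)$ is a non-zero constant. Then
$$v(0)\notin \ell \qquad\text{and}\qquad \det\big(v-v(0),v_\ell\big)=0.$$
The second relation gives $v=v(0)+qv_\ell$ with $q\in xk[x]$. By the first, $N_\ell v(0)$ is a non-zero multiple of $v_\ell$.
Hence $v\in U_\ell\cdot v(0)$. Since $v(0)\in \CC$ by assumption, $v\in \CC$.
\end{proof}

\sssec{Step 3: limits}

For a non-zero vector $v\in F[x]^2$, there is a unique integer $a$ such that $t^{a}v$ lies in $O[x]^2$ and is non-zero modulo $t$.
Let $\overline v\in k[x]^2$ denote the reduction of $t^av$.

\begin{lem} \label{l:limit}
Let $\ell,\ell_1,\dots,\ell_m\in S$, and let $u_i=1+p_iN_{\ell_i}$ with $p_i\in xF[x]$. Then the vector
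$v:=u_1\cdots u_mv_\ell$ satisfies $\overline v\in \CC$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Put
$$w:=u_1\cdots u_{m-1}v_{\ell_m}=u_1\cdots u_mv_{\ell_m}.$$
By the induction hypothesis, $\overline w$ is a non-zero element of $\CC$.

\medskip

We have $\det(v,w)=\det(v_\ell,v_{\ell_m})$, which does not depend on $x$. This remains so after rescaling $v$ and $w$ by powers of $t$
and reducing modulo $t$. Hence $\det(\overline v,\overline w)\in k$. In the same way, $v(0)=v_\ell$ implies $\overline v(0)\in \ell$.
Now apply Lemma~\ref{l:neighbor}.
\end{proof}

\sssec{Step 4: conclusion}

Fix $d$. By Lemma~\ref{l:Nagao}, the set $\Gamma_S\cap \Gamma^{\leq d}$ consists of the products
$$(1+p_1N_{\ell_1})\cdots(1+p_mN_{\ell_m}),\qquad \ell_i\in S,\quad p_i\in xk[x],\quad \deg(p_i)\leq d_i,$$
where $d_1,\dots,d_m$ are positive integers with sum at most $d$. Since $S$ is finite, there are finitely many choices of the $\ell_i$ and $d_i$.
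So $\Gamma_S\cap \Gamma^{\leq d}$ is the image of a morphism $W\to \Gamma^{\leq d}$, where $W$ is a finite disjoint union of affine spaces.

\medskip

Let $g$ be a $k$-point in the closure of this image. By Lemma~\ref{l:curve}, there is a product $\gamma=u_1\cdots u_m$ as in Lemma~\ref{l:limit} that
has entries in $O[x]$ and reduces to $g$ modulo $t$.

\medskip

Pick $\ell\in S$. The vector $\gamma v_\ell$ lies in $O[x]^2$, and its reduction $gv_\ell$ is non-zero. Hence
$gv_\ell=\overline{\gamma v_\ell}$, and this belongs to $\CC$ by Lemma~\ref{l:limit}. By Lemma~\ref{l:recognize}, $g\in \Gamma_S$. \qed

\ssec{The counterexample} \label{ss:countable}

\sssec{}

Let $S=\{\ell_1,\ell_2,\dots\}$ be a countably infinite subset of $\BP^1(k)$, and put $S_n:=\{\ell_1,\dots,\ell_n\}$. For $n\geq 3$ define
$$G_n:=\Gamma_{S_n}\cap \Gamma^{\leq n}.$$
By Theorem~\ref{t:closed}(a), these are closed algebraic subsets of $\Gamma$. So they are affine varieties, each closed in the next.
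Inversion preserves $G_n$, and multiplication maps $G_n\times G_n$ to $G_{2n}$. Hence
$$G_S:=\bigcup_{n} G_n$$
is an affine ind-group. It comes with an injective homomorphism $\iota_S:G_S\to \Gamma$, whose image is $\Gamma_S$.

\medskip

For each $n\geq 3$, the inclusion $\Gamma_{S_n}\to G_S$ is a morphism. By Theorem~\ref{t:closed}(b), it follows that $G_S$ is connected and
that $d(\iota_S)_e$ is surjective. This differential is also injective, because each $G_n$ is a subvariety of $\Gamma^{\leq n}$.

\sssec{} \label{sss:cone}

The variety $\Gamma^{\leq 1}$ consists of the matrices $1+xN$ with $N$ nilpotent. It is an irreducible quadric cone, whose rulings are
indexed by $\BP^1(k)$. By Lemma~\ref{l:Nagao}, for any non-empty subset $T\subset \BP^1(k)$, the intersection $\Gamma_T\cap \Gamma^{\leq 1}$ is the union of the
rulings indexed by $T$.

\begin{thm} \label{t:countable}
Let $k$ be countable, and take $S=\BP^1(k)$. Then $\iota_S:G_S\to \Gamma$ is a bijective homomorphism of connected affine ind-groups
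with bijective differential, and it is not an isomorphism.
\end{thm}

\begin{proof}
The map $\iota_S$ is surjective by Lemma~\ref{l:Nagao}. Its other properties were checked above, and $\Gamma$ is connected because
it is the image of $G_S$.

\medskip

If the inverse of $\iota_S$ were a morphism, then $\Gamma^{\leq 1}$ would be contained in some $G_n$. But by Sect.~\ref{sss:cone}, $G_n$
meets this cone in only $n$ of its rulings.
\end{proof}

\begin{rem}
Let $k$ be uncountable and $S$ countably infinite. The image of $\iota_S$ meets the cone $\Gamma^{\leq 1}$ in a dense proper subset, so it
is not closed. Thus ``weakly closed'' cannot be replaced by ``closed'' in Corollary~\ref{c:weak}, even for injective homomorphisms of connected
affine ind-groups with bijective differential.
\end{rem}

\end{document}
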